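\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\UU}{\mathrm{U}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cinf}{\mathcal{C}^\infty}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
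\newcommand{\uz}{\underline{z}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\begin{center}
{\Large\bf Integrability of the reduced extended quasi-Poisson\\[3pt]
double of $\UU(n)$ from a Gram matrix}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Fairon and Feh\'er proved that the class functions of one group factor of the extended quasi-Poisson double of $\UU(n)$ descend to a degenerate integrable system on a dense open subset of the quotient by $\UU(n)$. We give a short proof of their theorem, for every member of their pencil of brackets. As first integrals we take the entries of one explicit Gram matrix. Two matrix multiplications show that the kernel of its derivative is spanned by the gauge directions and the Hamiltonian vector fields. Since these integrals are polynomials, the same computation gives integrability on the whole smooth component of the quotient, by means of trace functions as those authors conjectured. It also covers every symplectic leaf of their dense open subset.
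\end{abstract}

\tableofcontents

\section{Introduction}

Hamiltonian reduction readily supplies commuting Hamiltonians with explicit flows, as it does for the Calogero--Moser--Sutherland systems and their spin extensions \cite{KKS,GH}. To prove degenerate integrability, one must in addition show that sufficiently many first integrals survive the reduction. This note gives a direct way of counting them for the system introduced by Fairon and Feh\'er \cite{FF}, whose reductions include a real form of the spin Ruijsenaars--Schneider model of Krichever and Zabrodin \cite{KZ}.

Fix integers $n,d\geq 1$ and non-zero reals $x_1,\dots,x_d$. The unreduced phase space is
\begin{equation}\label{Md}
\cM_d=\UU(n)\times\UU(n)\times \mathrm{D}(x_1)\times\dots\times \mathrm{D}(x_d),
\qquad \mathrm{D}(x)=\{v\in\CC^n : |v|^2<2\pi/|x|\}.
\end{equation}
We write its points as $p=(A,B,V)$, where $V$ is the $n\times d$ matrix with columns $v_\alpha\in\mathrm{D}(x_\alpha)$. The group $\UU(n)$ acts by
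\begin{equation}\label{act}
g\cdot(A,B,V)=(gAg^{-1},gBg^{-1},gV),
\end{equation}
and $\cM_d$ carries a pencil of quasi-Poisson bivectors $P_{\uz}$. The Hamiltonians form the ring
\begin{equation}\label{fH}
\fH=\{(A,B,V)\mapsto h(A) : h\in\Cinf(\UU(n))^{\UU(n)}\}.
\end{equation}
Let $\cM_{d*}$ be the open set where the action is free. Let $\cM_{d**}\subset\cM_{d*}$ be the set where $A$ is regular, i.e.\ has $n$ distinct eigenvalues, and the pair $(A,V)$ already has trivial stabilizer. The superscript `$\red$' will denote the quotient by $\UU(n)$. The main theorem of \cite{FF}, Theorem~5.12 there, says that $\fH$ induces a degenerate integrable system of rank $n$ on $\cM_{d**}^\red$, with first integrals supplied by the map
\begin{equation}\label{Psi}
\Psi:\cM_d\to\cM_d,\qquad \Psi(A,B,V)=(A,\tilde B,V),\qquad \tilde B:=BAB^{-1}.
\end{equation}
Corollary~5.13 there transfers the result to the symplectic leaves of codimension $n$.

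Two methods are closest to our subject. The one used in \cite{FF}, inspired by Reshetikhin \cite{Re}, builds a manifold of first integrals out of the image of $\Psi$ and counts its dimension. Closure of the integrals under the bracket comes from a second quasi-Poisson structure on the target of $\Psi$. Feh\'er \cite{Fe2} developed this method for cotangent bundles, where he reached the whole principal stratum. The other method, due to Feh\'er and Fairon \cite{FeF}, constructs action variables, determines the principal isotropy groups for the joint action of the resulting torus and the symmetry group, and obtains first integrals by cutting off local coordinates on the orbit space. It gives integrability on all symplectic leaves of a dense open set. Ma and Zhang \cite{MZ} recently applied the same kind of torus action to singular spin Sutherland systems.

For $\cM_d$ the first integrals can simply be written down. Consider the block matrices
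\begin{equation}\label{Gram}
K=(V,AV,\dots,A^{n-1}V),\qquad L=(K,AK,\tilde BK),\qquad \Gamma=L^\dagger L .
\end{equation}
On $\cM_{d**}$ the matrix $L$ has a right inverse. Hence a variation of $L$ that preserves $\Gamma$ is an infinitesimal unitary rotation. Once this rotation is removed, $A$, $V$ and $BAB^{-1}$ do not vary, and the only directions left are those of the Hamiltonian flows. This is the entire count.

The ingredients of \eqref{Gram} have a history. The integrals $v_\alpha^\dagger A^kv_\beta$ go back to Gibbons and Hermsen \cite{GH} and were used for spin Ruijsenaars--Schneider models in \cite{CF,FFM}. Traces containing $\tilde B$ as well were listed in \cite[\S5.3]{FF}, where the sufficiency of the exhibited integrals was left as a conjecture. The matrix $K$ is the controllability matrix of linear systems theory \cite{Ka}, and it is classical that a Gram matrix determines a family of vectors up to a unitary map. Our contribution is to use the infinitesimal form of this last fact to prove the theorem.

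\subsubsection*{Layout}
Section~\ref{S:space} describes the brackets and the symplectic leaves of the quotient. Section~\ref{S:flows} computes the flows and contains the key step, Proposition~\ref{P:key}. Section~\ref{S:red} deduces Theorem~\ref{T:main} and Corollary~\ref{C:leaves}, which contain the two results of \cite{FF} quoted above. Section~\ref{S:end} compares the proofs. Beyond textbook material, we assume only the general facts (Q1)--(Q4) of \S\ref{ss:back}. No result of \cite{FF} is used without proof.

\section{The master phase space and its quotient}\label{S:space}

\subsection{Quasi-Poisson background}\label{ss:back}

Equip $\uu(n)$ with the inner product $\ip{\xi,\eta}=-\tr(\xi\eta)$ and an orthonormal basis $(e_a)$. Write $\xi^L,\xi^R$ for the left- and right-invariant vector fields on $\UU(n)$, and $\xi_M$ for the generator of the flow $\exp(-t\xi)$ on a $\UU(n)$-manifold $M$. Our convention for wedge products is $X\wedge Y=X\otimes Y-Y\otimes X$. A bivector $P$ defines a bracket and vector fields by $X_H(F)=\{F,H\}=P(dF,dH)$.

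An invariant bivector $P$ is \emph{quasi-Poisson} if $[P,P]=\phi_M$, where $\phi=\frac1{12}\sum\ip{e_a,[e_b,e_c]}\,e_a\wedge e_b\wedge e_c$. The invariant functions then form a Poisson algebra. An equivariant map $\Phi:M\to\UU(n)$ is a \emph{moment map} if $\{f\circ\Phi,-\}=\frac12\sum_a\Phi^*\big((e_a^L+e_a^R)f\big)(e_a)_M$ for all $f\in\Cinf(\UU(n))$. We call such a triple $(M,P,\Phi)$ \emph{non-degenerate} if the image of $P^\sharp:T^*M\to TM$ and the orbit directions together span $TM$. We use the following results of \cite[\S\S3--6]{AMM} and \cite[\S\S5--7, 10]{AKSM}.

\begin{enumerate}[label=(Q\arabic*),itemsep=2pt]
\item \emph{The double.} With simultaneous conjugation and the moment map $ABA^{-1}B^{-1}$, the manifold $\UU(n)\times\UU(n)$ is non-degenerate for
\begin{equation}\label{PD}
\begin{aligned}
P_{\mathbb D}=\tfrac12\sum_a\Big(&e_a^{1,R}\wedge e_a^{1,L}-e_a^{2,R}\wedge e_a^{2,L}\\
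&+e_a^{1,L}\wedge(e_a^{2,L}+e_a^{2,R})+e_a^{1,R}\wedge(e_a^{2,L}-e_a^{2,R})\Big).
\end{aligned}
\end{equation}
The superscripts $1$ and $2$ refer to $A$ and $B$.

\item \emph{Exponentiation.} Let $M$ be a symplectic $\UU(n)$-manifold with Poisson bivector $P$ and equivariant moment map $\mu:M\to\uu(n)$, so that $\xi_M=\{\ip{\mu,\xi},-\}$. Suppose that $\ad\mu$ nowhere has an eigenvalue in $2\pi\ri\ZZ\setminus\{0\}$. Then $\big(M,\,P-\frac12\sum_{a,b}T_{ab}(\mu)(e_a)_M\wedge(e_b)_M,\,e^\mu\big)$ is non-degenerate, where $T_{ab}(\mu)=\ip{e_a,\varphi(\ad\mu)e_b}$ and $\varphi(s)=\frac1s-\frac12\coth\frac s2$.

\item \emph{Fusion.} If $(M,P,\Phi)$ and $(M',P',\Phi')$ are non-degenerate, then so is $M\times M'$ with the diagonal action, the bivector $P+P'-\frac12\sum_a(e_a)_M\wedge(e_a)_{M'}$ and the moment map $\Phi\Phi'$.

\item \emph{Reduction.} If $(M,P,\Phi)$ is non-degenerate and the action is free, then $\Phi$ is a submersion. The symplectic leaves of $M/\UU(n)$ are the connected components of the sets $\Phi^{-1}(\mathrm C)/\UU(n)$, where $\mathrm C$ runs over the conjugacy classes.
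\end{enumerate}

\subsection{The pencil and its symplectic leaves}

On $\cM_d$, let $e_a^{(0)}$ be the generator of the action of $e_a$ on $(A,B)$ alone, and $e_a^{(\alpha)}$ the generator of its action on $v_\alpha$ alone. Let $Y_\alpha$ generate the rotation $v_\alpha\mapsto e^{\ri t}v_\alpha$. For real parameters $\uz=(z_{\alpha\beta})_{1\le\alpha<\beta\le d}$, the bivector of \cite{FF} is
\begin{equation}\label{Pz}
P_{\uz}=P_{\mathbb D}+\sum_{\alpha=1}^d\frac{\ri}{x_\alpha}\sum_{j=1}^n
\frac{\partial}{\partial (v_\alpha)_j}\wedge\frac{\partial}{\partial(\bar v_\alpha)_j}+Q_{\uz},
\end{equation}
where, with $\mu_\alpha=\ri x_\alpha v_\alpha v_\alpha^\dagger$,
\begin{equation}\label{Qz}
\begin{aligned}
Q_{\uz}={}&-\frac12\sum_{\alpha=1}^d\sum_{a,b}T_{ab}(\mu_\alpha)\,e_a^{(\alpha)}\wedge e_b^{(\alpha)}
-\frac12\sum_{0\le\alpha<\beta\le d}\sum_a e_a^{(\alpha)}\wedge e_a^{(\beta)}\\
&+\sum_{1\le\alpha<\beta\le d}z_{\alpha\beta}\,Y_\alpha\wedge Y_\beta .
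\end{aligned}
\end{equation}
The non-zero eigenvalues of $\ad\mu_\alpha$ can only be $\pm\ri x_\alpha|v_\alpha|^2$. So (Q1)--(Q3) show that $P_0$, the member with $\uz=0$, is non-degenerate with moment map $\Phi=ABA^{-1}B^{-1}e^{\mu_1}\cdots e^{\mu_d}$.

Every vector field occurring in \eqref{Qz} annihilates the elements of $\fH$ and the functions $|v_\alpha|^2$. Therefore
\begin{equation}\label{Qzero}
Q_{\uz}(-,dH)=0\qquad\text{if } H\in\fH\text{ or }H=x_\alpha|v_\alpha|^2 .
\end{equation}
Let $\pi:\cM_{d*}\to\cM_{d*}^\red$ be the projection. Its target is a manifold of dimension $n^2+2nd$.

\begin{lemma}\label{L:leaves}
Each $P_{\uz}$ induces a Poisson structure on $\cM_{d*}^\red$. For every $\uz$, its symplectic leaves are the connected components of the sets $\pi(\Phi^{-1}(\mathrm C)\cap\cM_{d*})$. The leaves of maximal dimension are those with $\mathrm C$ regular. They have codimension $n$ and fill a dense open subset.
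\end{lemma}

\begin{proof}
The fields $Y_\alpha$ are invariant, commute with each other, and preserve each term of $P_0$. Hence, as observed in \cite{FF}, $P_{\uz}$ is invariant and $[P_{\uz},P_{\uz}]=[P_0,P_0]$. Thus $P_{\uz}$ is quasi-Poisson and descends to a Poisson bivector $\Pi_{\uz}$.

By \eqref{Pz} and \eqref{Qzero}, the invariant function $x_\alpha|v_\alpha|^2$ generates $Y_\alpha$, whatever $\uz$ is. So the vectors $\pi_*Y_\alpha$ lie in the images of both $\Pi_{\uz}^\sharp$ and $\Pi_0^\sharp$. The difference $\Pi_{\uz}^\sharp-\Pi_0^\sharp$ takes values in the span of these vectors. The two images, and with them the leaves, therefore coincide.

Now apply (Q4) to $P_0$. Since $\Phi$ is a submersion on $\cM_{d*}$, a leaf has the same codimension as its class $\mathrm C$. This is at least $n$, with equality exactly for regular $\mathrm C$. Submersions are open, so the preimage of the regular elements is dense and open.
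\end{proof}

\subsection{The notion of degenerate integrability}

A ring of functions has \emph{functional dimension} $k$ if its differentials span a $k$-dimensional space at each point of a dense open set. We use the definition of \cite[\S4.3]{FF}.

\begin{definition}\label{D:int}
Let $N$ be a Poisson manifold whose bivector has maximal rank $2m$ on a dense open set. Poisson subalgebras $\fH_N\subset\fF_N$ of $\Cinf(N)$ form a \emph{degenerate integrable system of rank $r$} if
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\{\fH_N,\fF_N\}=0$, and the Hamiltonian vector fields of $\fH_N$ are complete;
\item $\fH_N$ and $\fF_N$ have functional dimensions $r$ and $\dim N-r$, and the Hamiltonian vector fields of $\fH_N$ span an $r$-dimensional space on a dense open set;
\item $r<m$.
\end{enumerate}
If (i) and (ii) hold with $r=m$, the system is \emph{Liouville integrable}.
\end{definition}

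\section{Flows and first integrals of the master system}\label{S:flows}

\subsection{The unreduced flows}

For a class function $h$, define $\nabla h(A)\in\uu(n)$ by $\ip{\eta,\nabla h(A)}=\frac{d}{dt}\big|_{t=0}h(e^{t\eta}A)$ for all $\eta\in\uu(n)$. Put $\fz(A)=\{\xi\in\uu(n):[\xi,A]=0\}$, which has dimension $n$ when $A$ is regular. The next lemma is known, see \cite[Proposition~4.1]{Fe1} and \cite[Theorem~4.1, Lemma~5.8]{FF}.

\begin{lemma}\label{L:flows}
For every $\uz$, the Hamiltonian $H=h(A)\in\fH$ has the complete flow
\begin{equation}\label{flow}
(A,B,V)\mapsto\big(A,\,Be^{-t\nabla h(A)},\,V\big),
\end{equation}
which commutes with the action \eqref{act} and leaves $\Psi$ constant. One has $\nabla h(A)\in\fz(A)$, and for regular $A$ every element of $\fz(A)$ is of this form.
\end{lemma}

\begin{proof}
Invariance of $h$ gives $\nabla h(gAg^{-1})=g\nabla h(A)g^{-1}$. Taking $g=A$ shows that $\xi:=\nabla h(A)$ lies in $\fz(A)$. Invariance also gives $e_a^{1,L}H=e_a^{1,R}H=\ip{e_a,\xi}$. By \eqref{Qzero}, only $P_{\mathbb D}$ contributes to $X_H$, so at the point $(A,B,V)$
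\[
2X_H=(\xi^{1,R}-\xi^{1,L})-(\xi^{2,L}+\xi^{2,R})-(\xi^{2,L}-\xi^{2,R})=-2\xi^{2,L}.
\]
This yields \eqref{flow}. The flow is equivariant because $\nabla h$ is, and it fixes $BAB^{-1}$ because $[\xi,A]=0$.

Conversely, let $A$ be regular and $\xi\in\fz(A)$. Lagrange interpolation gives a complex polynomial $f$ with $f'(A)=A^{-1}\xi$. For $h(g)=-\Re\tr f(g)$ we get $\ip{\eta,\nabla h(A)}=-\Re\tr(\eta Af'(A))=\ip{\eta,\xi}$.
\end{proof}

Thus, at $p=(A,B,V)$ with $A$ regular, the vectors $X_H(p)$, $H\in\fH$, fill the $n$-dimensional space
\begin{equation}\label{Dp}
\cD_p=\{(0,B\xi,0):\xi\in\fz(A)\}.
\end{equation}

\subsection{The Gram matrix}

Recall $K$, $L$ and $\Gamma$ from \eqref{Gram}. They satisfy
\begin{equation}\label{equiv}
K(g\cdot p)=gK(p),\qquad L(g\cdot p)=gL(p),\qquad \Gamma(g\cdot p)=\Gamma(p).
\end{equation}
They depend only on $\Psi(p)$, and so are constant along the flows \eqref{flow}.

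\begin{lemma}\label{L:cyclic}
A point belongs to $\cM_{d**}$ if and only if $A$ is regular and $\rank K=n$. The set $\cM_{d**}$ is dense and open in $\cM_d$.
\end{lemma}

\begin{proof}
If $g$ fixes $(A,V)$, then $gK=K$, which forces $g=\one_n$ when $\rank K=n$. If $\rank K<n$, then the column space $W$ of $K$ is a proper subspace, and it is $A$-invariant by Cayley--Hamilton. As $A$ is unitary, $W^\perp$ is $A$-invariant too. The reflection equal to $1$ on $W$ and to $-1$ on $W^\perp$ then fixes $(A,V)$.

So $\cM_{d**}$ is the set where the product of $\det(KK^\dagger)$ and the discriminant of $A$ is non-zero. This product is real-analytic on the connected manifold $\cM_d$. By Vandermonde's formula, it is non-zero when $A$ is regular diagonal and $v_1$ has no zero entry.
\end{proof}

For $\eta\in\uu(n)$, write $\eta\cdot p=([\eta,A],[\eta,B],\eta V)$. These vectors form the tangent space $\uu(n)\cdot p$ of the orbit through $p$.

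\begin{proposition}\label{P:key}
At every $p\in\cM_{d**}$,
\begin{equation}\label{key}
\ker D\Gamma(p)=\uu(n)\cdot p\ \oplus\ \cD_p .
\end{equation}
\end{proposition}

\begin{proof}
Denote the derivative along a tangent vector at $p$ by a dot. We have $\dot L=\eta L$ along $\eta\cdot p$, and $\dot L=0$ along $\cD_p$. So both summands lie in the kernel. By Lemma~\ref{L:cyclic} there is a matrix $R$ with $LR=\one_n$. In particular $\eta L=0$ implies $\eta=0$, and the sum is direct.

Take any vector in the kernel, so that $\dot L^\dagger L+L^\dagger\dot L=0$, and put $\eta=\dot LR$. Multiplying this equation on the left by $R^\dagger$, and then on the right by $R$, gives
\[
\eta^\dagger L+\dot L=0,\qquad \eta^\dagger+\eta=0 .
\]
Hence $\eta\in\uu(n)$ and $\dot L=\eta L$. After subtracting $\eta\cdot p$ from our vector, we may assume that $\dot L=0$. The three blocks of $L$ now give
\[
\dot K=0,\qquad \dot AK=0,\qquad \dot{\tilde B}K=0 .
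\]
Since $V$ is a block of $K$ and $\rank K=n$, we get $\dot V=0$, $\dot A=0$ and $\dot{\tilde B}=0$. Write $\dot B=B\xi$ with $\xi\in\uu(n)$. Then $0=\dot{\tilde B}=B[\xi,A]B^{-1}$, so the vector lies in $\cD_p$.
\end{proof}

\section{Integrability after reduction}\label{S:red}

Let $\fH_\red$ and $\Gamma_\red$ be induced on $\cM_{d*}^\red$ by $\fH$ and $\Gamma$. We keep the same symbols for their restrictions to $\cM_{d**}^\red$. The equivariant map $\Psi$ sends $\cM_{d**}$ onto
\[
\fC_{**}=\{(A,B,V)\in\cM_{d**}: B\text{ is conjugate to }A\},
\]
and so induces a smooth map $\psi_\red:\cM_{d**}^\red\to\cM_{d**}^\red$ with image $\fC_{**}^\red$.

Parts (a) and (b) of the following theorem establish integrability. Part (c), on which they do not depend, identifies the ring of first integrals with the one named in \cite[Theorem~5.12]{FF}.

\begin{theorem}\label{T:main}
Fix any $\uz$. Let $N$ be $\cM_{d**}^\red$ or $\cM_{d*}^\red$, and let $\fF_N$ be the ring of all smooth functions on $N$ that Poisson commute with $\fH_\red$.
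\begin{enumerate}[label=\textnormal{(\alph*)},itemsep=2pt]
\item At every $y\in\cM_{d**}^\red$, the Hamiltonian vector fields of $\fH_\red$ span $\ker D\Gamma_\red(y)$, and this space has dimension $n$. The differentials of $\fH_\red$ and of $\fF_N$ span subspaces of $T_y^*N$ of dimension $n$ and of codimension $n$, respectively.
\item If $(n,d)\neq(1,1)$, then $\fH_\red\subset\fF_N$ is a degenerate integrable system of rank $n$ on $N$. If $n=d=1$, it is Liouville integrable.
\item For $N=\cM_{d**}^\red$, the set $\fC_{**}^\red$ is an embedded submanifold of dimension $\dim N-n$. The map $\psi_\red:N\to\fC_{**}^\red$ is a surjective submersion which is constant along the reduced flows, and $\fF_N=\psi_\red^*\,\Cinf(\fC_{**}^\red)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $y=\pi(p)$. The reduced Hamiltonian vector fields are the projections of the $X_H$, so at $y$ they span $\cD_y^\red:=D\pi(\cD_p)$. As $\ker D\pi(p)=\uu(n)\cdot p$, Proposition~\ref{P:key} says precisely that
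\begin{equation}\label{keyred}
\ker D\Gamma_\red(y)=\cD_y^\red,\qquad \dim\cD_y^\red=n .
\end{equation}
The differentials of $\fF_N$ annihilate $\cD_y^\red$. The real and imaginary parts of the entries of $\Gamma_\red$ belong to $\fF_N$, and by \eqref{keyred} their differentials span the whole annihilator. The differentials of $\fH_\red$ span at most $n$ dimensions because $\nabla h(A)\in\fz(A)$, and at least $n$ because their Hamiltonian vector fields do.

\smallskip
(b) The flows \eqref{flow} fix $A$, so $\fH_\red$ is Abelian and is contained in $\fF_N$. The latter is a Poisson algebra by the Jacobi identity. The flows fix $(A,V)$ and commute with the action, so they preserve $\cM_{d**}$ and $\cM_{d*}$ and descend to complete flows on $N$. This is condition (i) of Definition~\ref{D:int}. Condition (ii) follows from (a), since $\cM_{d**}^\red$ is dense and open by Lemma~\ref{L:cyclic}. Finally, Lemma~\ref{L:leaves} gives $2m=n^2+2nd-n$. Thus
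\begin{equation}\label{excess}
2(m-n)=n(n+2d-3),
\end{equation}
which is zero for $n=d=1$ and positive otherwise.

\smallskip
(c) We have $\Gamma=\Gamma'\circ\Psi$, where $\Gamma'$ is the invariant Gram matrix of $(K,AK,BK)$. So $\Gamma_\red$ factors smoothly through $\psi_\red$, and \eqref{keyred} shows that $\psi_\red$ has rank at least $\dim N-n$ everywhere.

Fix $y=\pi(A_0,B_0,V_0)$. By Lemma~\ref{L:flows}, there are class functions $h_1,\dots,h_n$ with independent differentials at $B_0A_0B_0^{-1}$. The $n$ invariant functions $h_j(B)-h_j(A)$ vanish on $\fC_{**}$, and varying $B$ alone shows that they are independent at $\Psi(A_0,B_0,V_0)$. Near $\psi_\red(y)$, their common zero set in $N$ is therefore a submanifold $Z$ of dimension $\dim N-n$ which locally contains $\fC_{**}^\red$. By the rank bound, $\psi_\red$ is a submersion into $Z$ at $y$, so its image contains a neighbourhood of $\psi_\red(y)$ in $Z$. Hence $\fC_{**}^\red$ coincides with $Z$ near $\psi_\red(y)$. This proves both the submanifold and the submersion claims.

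By Lemma~\ref{L:flows}, $\psi_\red$ is constant along the flows. Conversely, two points in one fibre of $\psi_\red$ have representatives $(A,B,V)$ and $(A,B',V)$ with $BAB^{-1}=B'AB'^{-1}$. Then $B^{-1}B'$ lies in the centralizer of the regular matrix $A$, which is the torus $\exp\fz(A)$. By Lemma~\ref{L:flows} again, $B'=Be^{-\nabla h(A)}$ for some $h$, so the two points lie on one trajectory. Thus $\fF_N$ consists of the smooth functions that are constant on the fibres of the surjective submersion $\psi_\red$. These are exactly the pullbacks of the smooth functions on $\fC_{**}^\red$.
\end{proof}

It follows from (c) that $\fC_{**}=\pi^{-1}(\fC_{**}^\red)$ is an embedded submanifold of $\cM_{d**}$, and that our smooth structure on $\fC_{**}^\red$ is the quotient structure used in \cite{FF}. By \eqref{excess}, the case $n=d=1$ has to be excepted from the word `degenerate' there as well.

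\begin{corollary}\label{C:leaves}
Let $S$ be any symplectic leaf of $N=\cM_{d**}^\red$. At every point of $S$, the differentials of $\fH_\red|_S$ and of $\fF_N|_S$ span subspaces of dimension $n$ and of codimension $n$, respectively. These rings form a degenerate integrable system if $\dim S>2n$, and a Liouville integrable system otherwise. For $(n,d)\ne(1,1)$, the first alternative holds on all leaves associated with regular conjugacy classes.
\end{corollary}

\begin{proof}
Hamiltonian flows preserve $S$, and restriction to $S$ respects Poisson brackets. This gives condition (i). It also gives $\cD_y^\red\subset T_yS$, so \eqref{keyred} remains true for $\Gamma_\red|_S$. The count in part (a) above therefore applies verbatim on $S$. Since $\cD_y^\red$ is isotropic, $\dim S\geq2n$. The last claim follows from Lemma~\ref{L:leaves} and \eqref{excess}.
\end{proof}

\begin{remark}\label{R:conj}
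The entries of $\Gamma$ have the form $\tr(v_\beta v_\alpha^\dagger A^{-k}\tilde B^{\,j}A^l)$ with $0\le k,l\le n$ and $j\in\{0,\pm1\}$. By Cayley--Hamilton and unitarity, $A^{-1}$ and $\tilde B^{-1}$ are polynomials in $A$ and $\tilde B$, respectively, whose coefficients are polynomials in the $\tr A^i$, $i\geq 0$, and their complex conjugates. Hence the real and imaginary parts of the traces of words in $A$, $\tilde B$ and the $v_\beta v_\alpha^\dagger$ generate a ring of first integrals of functional dimension $\dim\cM_{d*}^\red-n$. This proves the conjecture made in \cite[\S5.3]{FF}.
\end{remark}

\section{Summary and open problems}\label{S:end}

All the counting in this note is done by the identity \eqref{key}. It gives the number of independent Hamiltonian vector fields and of independent first integrals together, and it restricts to every symplectic leaf without change.

Several constructions of \cite{FF} are no longer needed for the integrability theorem. The integrals close under the bracket because they form a commutant, so we use neither the auxiliary quasi-Poisson structure nor the verification that $\Psi$ is a quasi-Poisson map \cite[Theorem~4.5]{FF}. The leaves are found by comparing the images of two bivectors, without the explicit quasi-Hamiltonian $2$-forms of \cite[Proposition~3.8]{FF}. The passage to the leaves requires no coordinates adapted to Casimir functions. The manifold $\fC_{**}^\red$ enters only at the end, to recover the original formulation.

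Compared with \cite{FeF}, we need no action variables, no analysis of principal isotropy groups and no cut-off functions. The methods of \cite{Fe2,FeF} are more general, however, and had already given statements on the whole principal stratum and on non-maximal leaves for related systems. Our argument relies on the vectors $v_\alpha$, and in return it gives finitely many explicit polynomial integrals.

Two questions are not settled here.
\begin{enumerate}[itemsep=2pt]
\item Corollary~\ref{C:leaves} applies to the part of the spin Ruijsenaars--Schneider phase space $\Phi^{-1}(e^{\ri\gamma}\one_n)/\UU(n)$ that lies in $\cM_{d**}^\red$. We have not proved that this part meets every connected component of that phase space.
\item Proposition~\ref{P:key} gives no information on leaves, including those in the singular strata of $\cM_d/\UU(n)$, that lie entirely outside $\cM_{d**}^\red$.
\end{enumerate}

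\end{document}
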